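# Two-variable logic with a linear order and total preorders: ExpSpace-completeness with arbitrary relations and infinite models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwentick and Zeume proved that finite satisfiability of two-variable logic with a linear order, a total preorder with its successor, and unary predicates is ExpSpace-complete. We remove three restrictions at once. The problem remains ExpSpace-complete with arbitrary auxiliary relations, with any number of compatible total preorders and their successors, and for general as well as finite satisfiability. In particular, general satisfiability of two-variable logic with two linear orders is ExpSpace-complete. We also prove ExpSpace-completeness over data ω-words with data in ℕ.

## 1. Introduction

### Previous results

Schwentick and Zeume [SZ] proved the theorem quoted above and suggested extending it to data ω-words. The strongest later results on two-variable logic (FO²) in this setting are as follows.

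* **Two linear orders, finite models.** With arbitrary auxiliary relations and the successor of one order, Zeume and Harwath [ZH] obtained 2NExpTime. Bednarczyk, Kojelis and Szymański [BKS] recently proved ExpSpace-completeness. These theorems do not cover preorders.
* **Nested preorders, finite models.** Fiuk, Kieroński and Michielini [FKM] proved ExpSpace-completeness for a chain of nested total preorders with successors and auxiliary relations. They have no independent linear order, and they leave general satisfiability open.
* **Infinite models.** Toruńczyk and Zeume [TZ] proved that countable satisfiability is decidable with a linear order, a tree order, atoms MSO-definable from the tree order, and auxiliary relations. As [FKM] note, the complexity had not been studied even for two linear orders.

Two further results are related. FO² with threshold predicates on finite words, which have a single order, is ExpSpace-complete [KLPS]. Cone Logic, a modal logic of quadrants of the rational plane, is PSpace-complete [MPS]. It is close to the case of two orders without successors or auxiliary binary relations.

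### New results

Signatures are relational. *Auxiliary* symbols may have any arity and any interpretation.

Call total preorders $\precsim_1,\dots,\precsim_k$ *compatible* if there are no $a,b,i,j$ with $a\prec_i b$ and $b\prec_j a$. A single preorder is compatible, and so is a nested chain. The successor $S_i(a,b)$ holds if $a\prec_i b$ and no $c$ satisfies $a\prec_i c\prec_i b$.

**Theorem 1.** *Satisfiability and finite satisfiability are ExpSpace-complete for FO² with a linear order, any number of compatible total preorders, their successors, and auxiliary relations. The linear order is independent of the preorders.*

We derive this from a more general statement. The logic $\mathrm{FO}^2[<,\sqsubset,\#]$ has two linear orders, *value* $<$ and *time* $\sqsubset$, and auxiliary relations. For each unary predicate $U$ and each $n\ge1$, written in binary, it also has an atom $\#_U(x,y)\ge n$. This atom says that $x\sqsubset y$ and at least $n$ elements strictly between them in time satisfy $U$.

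**Theorem 2.** *Satisfiability and finite satisfiability of $\mathrm{FO}^2[<,\sqsubset,\#]$ are ExpSpace-complete. Hardness holds with just the two orders and unary predicates.*

A *data ω-word* is a structure on $(\mathbb N,<)$ with auxiliary relations and a map $d:\mathbb N\to\mathbb N$.

**Theorem 3.** *Satisfiability of FO² over data ω-words, with $<$ and the atoms $d(x)+n\le d(y)$ for $n\ge 0$ in binary, is ExpSpace-complete.*

Decidability in Theorems 1 and 2 can be deduced from [TZ]; the optimal upper bounds are new. For Theorem 3 we know of no earlier decidability proof. The lower bound follows [BKS]. Finite satisfiability in Theorem 1 becomes undecidable if compatibility is dropped [SZ] or if the successor of $<$ is added [Man].

### Method

Section 2 eliminates non-unary auxiliary relations using only exponentially many labels, on all countable structures. The earlier elimination for finite structures in [TZ] is doubly exponential, as observed in [BKS]. Sections 3–5 show that models can be built by concatenation, ω-iteration and dense shuffle, with only exponential nesting depth.

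Several ingredients come from earlier work:

* redirecting witnesses to extremal elements [Ott, ZH];
* colouring fraternal augmentations of sparse graphs [NO];
* recording extrema and suprema along a sweep [SZ, TZ];
* the operations on linear orders [LL];
* bounding their nesting depth to save space, as done for temporal logic in [Rey, Rab].

## 2. Eliminating auxiliary relations

By the Löwenheim–Skolem theorem we consider only countable structures, finite ones included. The usual polynomial-time Scott transformation adds only unary predicates and puts a sentence of $\mathrm{FO}^2[<,\sqsubset,\#]$ in the form
$$\Phi=\forall x\forall y\,\psi\ \wedge\ \bigwedge_{i=1}^r\forall x\exists y\,\psi_i ,$$
where $r\ge1$ and $\psi,\psi_i$ are quantifier-free. "Exponential" means $2^{\mathrm{poly}(|\Phi|)}$.

Let $U_1,\dots,U_k$ be the counted predicates, and let $N\ge 1$ bound the thresholds. Let $M=\{0,\dots,N\}^k$, with coordinatewise addition truncated at $N$. The *weight* of a set of elements is its vector of truncated $U_i$-counts. The *support* of a weight is its set of nonzero coordinates. Each support belongs to exactly one idempotent $e\in M$, and $e+m=e$ holds iff the support of $m$ is contained in that of $e$.

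Take the auxiliary atoms of $\Phi$ and the atoms $U_i(x)$, and close them under substitution of the variables $x,y$.

* A *1-type* assigns truth values to those atoms that contain only $x$. Let $T$ be the set of 1-types.
* The *geometry* of a pair of distinct elements consists of their order in time, their order in value, and the weight strictly between them in time.
* A *2-type* $\beta$ consists of two 1-types, a geometry, and truth values for the auxiliary atoms containing both variables. Its reverse is $\beta^{-1}$. It is *legal* if $\psi$ holds in both $\beta$ and $\beta^{-1}$.

The last component of a 2-type can be set freely and independently for each unordered pair.

A *witness system* for a model gives each element $a$ a set $W(a)$ of at most $r$ other elements, such that each $\psi_i(a,y)$ is satisfied in $W(a)\cup\{a\}$. We regard $b\in W(a)$ as an edge $a\to b$. A *cut* is a division of the time order into an initial and a final segment.

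**Lemma 4.** *There is an exponential number $C$ with the following property. Every countable model of $\Phi$ can be changed, keeping its orders and 1-types, into a model with a witness system $W$ and a $C$-colouring $\chi$ such that:*

1. *$\chi$ is injective on each $W(a)$;*
2. *if $b\in W(a)$, $c\in W(b)$ and $\chi(c)=\chi(a)$, then $c=a$.*

*Proof.* Start with any witness system $W_0$. We first redirect the edges that point forward in time.

The *kind* of $b$ for $a$ consists of the 1-type of $b$ and the geometry of $(a,b)$. Within a kind, *more extreme* means further from $a$ in the value order. Call $b$ *free* for $a$ if $a\notin W_0(b)$. For each $a$ and each forward kind, consider the free elements of that kind.

* If there are infinitely many, select $r$ of them. Make all selections of this sort pairwise disjoint, by treating the countably many cases one after another.
* If there are finitely many but at least $r$, select the $r$ most extreme.
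* If there are fewer than $r$, change nothing.

In the first two cases, replace the witnesses $b$ of $a$ of this kind by distinct selected elements $b'$, giving $(a,b')$ the old 2-type of $(a,b)$. Call the edges created in the first case *private*.

A pair is changed only on behalf of its earlier element, and only if it carries no backward edge. So we still have a model with a witness system. For every non-private forward edge $a\to b$, fewer than $r$ free elements of the same kind are more extreme than $b$.

Consider finitely many non-private forward edges crossing a cut. Group them by the 1-type of the target, the weight between the cut and the target, and the direction in value. In one group, let $B$ consist of the $r$ most extreme targets, or of all targets if there are fewer.

Suppose $a\to b$ is in the group and $b\notin B$. Then all $r$ members of $B$ have the same kind for $a$ as $b$ and are more extreme. One of them is not free, so $a\in W_0(B)$. Thus $B\cup W_0(B)$ is a vertex cover of the group, of size at most $r+r^2$.

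Now repeat the construction for backward edges, starting from the new witness system. Forward edges and their 2-types are unaffected. The resulting system $W$ has two properties:

* each element is the target of at most two private edges;
* every finite set of non-private edges crossing a cut has a vertex cover of size at most $q_0=4|T||M|(r+r^2)$.

Let $G_1$ join distinct $b,c$ whenever there are non-private edges $a\to b$ and $a\to c$. If $bc$ crosses a cut, so does one of these two edges. If $Q$ covers those witness edges, then $Q\cup W(Q)$ covers the corresponding edges of $G_1$. Hence finitely many edges of $G_1$ crossing a cut have a cover of size at most $q=(r+1)q_0$.

In a finite subgraph of $G_1$ with more than $q$ vertices, cut after the first $q+1$ vertices. One of them lies outside the cover and so has degree at most $2q$. Therefore all finite subgraphs of $G_1$ are $(2q+1)$-colourable.

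Let $G_2$ have an arc from $b$ to $c\ne b$ if $c\in W(W(b))$, or if $c\in W(a)$ for some private edge $a\to b$. Its out-degree is at most $r^2+2r$, so its finite subgraphs are $(2r^2+4r+1)$-colourable.

By compactness, both bounds hold for the whole graphs. Let $\chi$ be the product of the two colourings. ∎

A *label* consists of a 1-type $\alpha$, a colour, and at most $r$ *proposals* $(j,\beta)$ with distinct colours $j$. We require that:

* $\psi(x,x)$ holds in $\alpha$;
* each proposed $\beta$ is legal and has first 1-type $\alpha$;
* for each $i$, either $\psi_i(x,x)$ holds in $\alpha$ or $\psi_i$ holds in a proposed $\beta$.

The set $\Sigma$ of labels has exponential size.

In a labelled set with two linear orders, say that $a$ *claims* $b\ne a$ *with* $\beta$ if the following hold: $a$ has the proposal $(\chi(b),\beta)$; $\beta$ agrees with the 1-types and geometry of $(a,b)$; and $b$ has no proposal $(\chi(a),\beta')$ with $\beta'\ne\beta^{-1}$. The labelling is *correct* if:

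* **(L1)** for each proposal $(j,\beta)$ of an element $a$, some element of colour $j$ is claimed by $a$;
* **(L2)** the 1-types and geometry of each pair of distinct elements agree with some legal 2-type.

**Lemma 5.** *A countable set with two linear orders and given 1-types extends to a model of $\Phi$ iff it has a correct labelling with those 1-types.*

*Proof.* Given a model, apply Lemma 4 and give $a$ the proposals $(\chi(b),\mathrm{tp}(a,b))$ for $b\in W(a)$. Their colours are distinct by (1). By (2), $a$ claims each $b\in W(a)$. Condition (L2) is immediate.

Conversely, give each claimed pair the claimed 2-type. An element claims another with at most one 2-type, and opposite claims agree by definition. Complete the other pairs using (L2). The result is a model by (L1) and the definition of labels. ∎

The *view* of $b$ from $a$ is $(\mathit{side},\tau,m,\varepsilon)$. Here *side* is past or future, $\tau$ is the label of $b$, $m$ is the weight between them, and $\varepsilon$ is $+$ if $b>a$ and $-$ otherwise. There are $\ell=4|\Sigma||M|$ views.

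Conditions (L1) and (L2) say that every element has a view in each of certain *required sets* and has no *forbidden* view. These sets depend only on its label and can be computed in exponential time.

## 3. Runs and summaries

A *word* is a countable linear order, possibly empty, whose positions $a$ carry a label in $\Sigma$ and a value $v(a)\in(0,1)$. Values may repeat. The weight of a word $w$ is written $h(w)$.

A *table* is a map $\Sigma\times M\times\{+,-\}\to[0,1]$. It records suprema in its $+$ entries and infima in its $-$ entries. Write $A\subseteq A'$ if each $+$ entry of $A$ is at most that of $A'$ and each $-$ entry is at least that of $A'$. Tables form a complete lattice with join $\vee$ and least element $\bot$.

The *shift* $m\cdot A$ has at $(\tau,m',\varepsilon)$ the join of all $A(\tau,m'',\varepsilon)$ with $m''+m=m'$. This is an action of $M$ that preserves all joins.

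For a position $a$ with label $\tau$, let $\delta_a$ have the value $v(a)$ at $(\tau,0,\pm)$ and agree with $\bot$ elsewhere. Put
$$\mathrm{hull}(w)=\bigvee_a\delta_a,\qquad \mathrm{past}(w)=\bigvee_a h(w_{\sqsupset a})\cdot\delta_a,\qquad \mathrm{fut}(w)=\bigvee_a h(w_{\sqsubset a})\cdot\delta_a .$$
A *hull table* is a table $H$ that agrees with $\bot$ at nonzero weights. We write $H(\tau,\varepsilon)$ for $H(\tau,0,\varepsilon)$.

A *configuration* is a pair consisting of a past table and a future table. Its entries are thus indexed by views.

Consider a word $w$ with two *input* tables $P$ and $F$. The cuts of $w$ form a complete linear order, whose ends we call $0$ and $\infty$. Write $[t,t']$ for the factor between two cuts. The configuration $X(t)=(P(t),F(t))$ at cut $t$ is given by
$$P(t)=h[0,t]\cdot P\vee\mathrm{past}[0,t],\qquad F(t)=\mathrm{fut}[t,\infty]\vee h[t,\infty]\cdot F .$$
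For $t\le t'$ it follows that
$$P(t')=h[t,t']\cdot P(t)\vee\mathrm{past}[t,t'],\qquad F(t)=\mathrm{fut}[t,t']\vee h[t,t']\cdot F(t').\tag{1}$$
If $e$ is idempotent and $e+h[t,t']=e$, then
$$e\cdot P(t')=e\cdot\big(P(t)\vee\mathrm{hull}[t,t']\big),\qquad e\cdot F(t)=e\cdot\big(F(t')\vee\mathrm{hull}[t,t']\big).\tag{2}$$

For a position $a$, let $E$ consist of the past table just before $a$ and the future table just after it. The position *sees* a $+$ view $s$ if $v(a)<E_s$, and *excludes* it if $v(a)>E_s$. For $-$ views the inequalities are reversed.

The triple $(P,w,F)$ is a *run* if every position sees a member of each of its required sets and excludes all its forbidden views. By (1), each factor $[t,t']$ of a run is a run with inputs $P(t)$ and $F(t')$. We call it a *subrun*.

**Lemma 6.** *$\Phi$ has a (finite) model iff there is a (finite) run $(\bot,w,\bot)$ with $w$ nonempty.*

*Proof.* Given a correct labelling of a set $A$, embed the lexicographic order $(A,<)\times\{-1,0,1\}$ into $(0,1)$, and let $v(a)$ be the image of $(a,0)$. Each value is then isolated from the others. So every position sees the views it has and excludes all other views.

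Conversely, order the positions of a run by value, breaking ties arbitrarily. A position has every view it sees and none that it excludes, so the labelling is correct. Apply Lemma 5. ∎

A *summary* is a tuple $(X,m,Y,H)$ of two configurations $X,Y$, a weight $m$ and a hull table $H$. *The summary of a run* is $(X(0),h(w),X(\infty),\mathrm{hull}(w))$. The run *realises* this summary and every summary obtained from it by replacing the last component with some $H\subseteq\mathrm{hull}(w)$.

A summary $((\bot,F),m,(P,\bot),H)$ with $P\ne\bot$ is *accepting*. By Lemma 6, $\Phi$ is satisfiable iff some accepting summary is realised.

The *order type* of a tuple of reals records all comparisons among its entries, $0$ and $1$. Increasing homeomorphisms of $[0,1]$ commute with joins and shifts and map runs to runs. So whether a summary is realised depends only on its weight and order type.

All definitions are symmetric under reversal of time and under reversal of values.

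## 4. Rules for deriving summaries

A rule is *sound* if its conclusion is realised whenever its premises are.

**Concatenation.** From $(X,m,Y,H)$ and $(Y,m',Y',H')$ infer $(X,m+m',Y',H\vee H')$. This is sound by (1).

### Iteration

**Rule Ω.** Let $e$ be idempotent, $X=(P,F)$ and $Y=(P_Y,F_Y)$. From $(X,e,X',H)$ infer $(X,e,Y,G)$ if the following conditions hold, where $\Lambda=\{s:G_s\ne H_s\}$.

* **(Ω1)** $P_Y=e\cdot(P\vee G)$ and $e\cdot F=e\cdot(G\vee F_Y)$.
* **(Ω2)** For some hull table $H'$, the tuples $\xi=(X,H,Y,G|_\Lambda)$ and $\xi'=(X',H',Y,G|_\Lambda)$ have the same order type. Moreover, for each $s\in\Lambda$, the entry $H'_s$ lies strictly between $H_s$ and $G_s$, and no entry of $\xi$ lies between $H'_s$ (inclusive) and $G_s$ (exclusive).

Rule $\Omega^*$ is its mirror image in time.

**Lemma 7.** *Rule Ω is sound.*

*Proof.* Let $g$ be the piecewise linear increasing homeomorphism of $[0,1]$ that interpolates $\xi\mapsto\xi'$.

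Suppose $s\in\Lambda$ and $H_s<G_s$. Every entry $z$ of $\xi$ in $[H_s,G_s)$ satisfies $z<H'_s\le g(z)$, and $g$ fixes $G_s$. By linearity, $g(z)>z$ throughout $[H_s,G_s)$. Hence $g^n(H_s)\to G_s$. The same limit holds symmetrically if $H_s>G_s$.

Let a run on the word $u$ realise the premise. Put $u_n=g^n(u)$, $(P_n,F_n)=g^n(X)$ and $w_n=u_nu_{n+1}\cdots$. Then $(P_n,u_n,F_{n+1})$ is a run from $(P_n,F_n)$ to $(P_{n+1},F_{n+1})$. The limits above give $G\subseteq\mathrm{hull}(w_0)$, and therefore $g^n(G)\subseteq\mathrm{hull}(w_n)$.

Since $g$ fixes $Y$, applying $g^n$ to (Ω1) gives
$$P_Y=e\cdot(P_n\vee g^n(G)),\qquad e\cdot F_n=e\cdot(g^n(G)\vee F_Y).$$
By (2), $e\cdot\mathrm{hull}(u_j)$ is contained in $e\cdot P_{j+1}\subseteq P_Y$. For $j\ge n$ it is also contained in $e\cdot F_j\subseteq e\cdot F_n$. Consequently
$$P_Y=e\cdot(P\vee\mathrm{hull}(w_0)),\qquad e\cdot F_n=e\cdot(\mathrm{hull}(w_n)\vee F_Y).$$

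Now consider $(P,w_0,F_Y)$. Just before $u_n$, its past table is $P_n$ and its future table is
$$\mathrm{fut}(u_n)\vee e\cdot(\mathrm{hull}(w_{n+1})\vee F_Y)=\mathrm{fut}(u_n)\vee e\cdot F_{n+1}=F_n .$$
So it is a run. Every position is followed by a factor of weight $e$, so the final past table is $e\cdot(P\vee\mathrm{hull}(w_0))=P_Y$. ∎

**Lemma 8.** *Let $c<d$ be cuts of a run, where $d$ has no immediate predecessor. There are cuts $c<t<t'<d$ such that the summary of $[t,d]$ follows by Ω from that of $[t,t']$.*

*Proof.* Call a hull entry $s$ *unattained at* $t<d$ if $\mathrm{hull}[t,t']_s\ne\mathrm{hull}[t,d]_s$ whenever $t\le t'<d$. It is then unattained at all later cuts below $d$, and the value $\gamma_s=\mathrm{hull}[t,d]_s$ is the same at all of them.

Choose a sequence $c<t_0<t_1<\cdots$ cofinal below $d$. Start it so late that neither the set $\Lambda$ of entries unattained at $t_i$ nor the support of $h[t_i,d]$ depends on $i$. Each predicate in this support occurs cofinally below $d$. So all $[t_i,d]$ have the same idempotent weight $e$, and $\mathrm{past}[t_i,d]=e\cdot\mathrm{hull}[t_i,d]$.

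Let $\xi_{ij}=(X(t_i),\mathrm{hull}[t_i,t_j],X(d),\gamma)$. By Ramsey's theorem, pass to a subsequence on which the order type of $(\xi_{ij},\xi_{jl})$ is the same for all $i<j<l$. In particular, all $\xi_{ij}$ have the same order type.

Put $G=\mathrm{hull}[t_0,d]$. Choose $j>0$ such that $h[t_0,t_j]=e$ and $H=\mathrm{hull}[t_0,t_j]$ agrees with $G$ outside $\Lambda$. Take $t=t_0$ and $t'=t_j$.

Condition (Ω1) follows from (1) and (2). For $s\in\Lambda$, the value $\mathrm{hull}[t_j,t_l]_s$ tends to $\gamma_s$ from the side of $H_s$ as $l\to\infty$, without reaching it. So (Ω2) holds with $H'=\mathrm{hull}[t_j,t_l]$ for large $l$. ∎

### Shuffle

Call the past $+$ views and the future $-$ views *rising*, and all other views *falling*.

A *scheme* consists of *slots* $0,\dots,p$, with $p\le\ell+1$, and an assignment of a slot to each view. Each slot is *fixed*, *rising* or *falling*; slots of the last two sorts are *moving*. Slots $0$ and $p$ are fixed. A view is assigned to a fixed slot or to a slot of its own direction.

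A *placement* $J$ gives each slot $j$ a closed interval $J_j$, its *window*. Windows of fixed slots are points, $J_0=\{0\}$, $J_p=\{1\}$, and $\max J_{j-1}\le\min J_j$. The placement is *separated* if all these inequalities are strict.

A rising window *starts* at its minimum and *ends* at its maximum. A falling window does the opposite, and a fixed window starts and ends at its only point. Let $(P_J^{\rm st},F_J^{\rm st})$ be the configuration whose entry at each view is the start of that view's window. Define $(P_J^{\rm en},F_J^{\rm en})$ likewise from the ends.

**Rule Sh.** Fix a scheme. There are at least one and at most $k+2|\Sigma|$ premises, of the form
$$\big((P^{\rm st}_{B^i},F^i),\ m_i,\ (P^i,F^{\rm en}_{B^i}),\ H^i\big),$$
where each $B^i$ is a separated placement. Let $e$ be the idempotent whose support is the union of the supports of the $m_i$.

Say that $(\tau,+)$ *reaches* slot $j$ in premise $i$ if $H^i(\tau,+)>\max B^i_{j-1}$. Say that $(\tau,-)$ does so if $H^i(\tau,-)<\min B^i_{j+1}$. Without qualification, "reaches" means in some premise.

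For a placement $I$, infer
$$\big((P,F_I^{\rm st}),\ e,\ (P_I^{\rm en},F),\ H\big)$$
if the following conditions hold.

* **(S1)** $e\cdot P^i\subseteq P^{\rm en}_{B^i}$ and $e\cdot F^i\subseteq F^{\rm st}_{B^i}$ for all $i$.
* **(S2)** In $I$, moving windows have positive length and fixed windows are pairwise distinct.
* **(S3)** $e\cdot P\subseteq P_I^{\rm st}$ and $e\cdot F\subseteq F_I^{\rm en}$, with equality at views in fixed slots.
* **(S4)** Every view in a moving slot $j$ has the form $(\mathit{side},\tau,e,\varepsilon)$, where $(\tau,\varepsilon)$ reaches $j$.
* **(S5)** Each $H(\tau,+)$ is $0$, or is at most $\max I_j$ for some $j$ reached by $(\tau,+)$. Each $H(\tau,-)$ is $1$, or is at least $\min I_j$ for some $j$ reached by $(\tau,-)$.

**Lemma 9.** *Rule Sh is sound.*

*Proof.* Partition $\mathbb Q$ into dense sets indexed by the tuples $(i,\tau,\varepsilon,j)$. Let $i(q)$ be the first component of the index of $q$.

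We first choose a placement $J^q$ for each $q\in\mathbb Q$. Its fixed windows are those of $I$. For a moving slot $j$, replace each rational $q$ by a point if $B^{i(q)}_j$ is a point, and by a copy of $\mathbb Q\cap[0,1]$ otherwise. The resulting order is countable and dense without endpoints. Map it onto a dense subset of the interior of $I_j$, increasingly or decreasingly according to the direction of $j$. Let $J^q_j$ be the convex hull of the image of the part that replaced $q$.

By (S2), $J^q$ is separated. So some increasing homeomorphism maps $B^{i(q)}$ to $J^q$. Apply it to a run realising premise $i(q)$, obtaining a run $(P^{\rm st}_{J^q},u_q,F^{\rm en}_{J^q})$. By (S1) and (2),
$$e\cdot\mathrm{hull}(u_q)\subseteq P^{\rm en}_{J^q}\quad\text{and}\quad e\cdot\mathrm{hull}(u_q)\subseteq F^{\rm st}_{J^q}.\tag{3}$$

The homeomorphism can be chosen freely in the gaps between windows. Fix an injection $\nu:\mathbb Q\to\mathbb N_{>0}$. Suppose $q$ has index $(i,\tau,+,j)$ and $(\tau,+)$ reaches $j$ in premise $i$. Then some $\tau$-position lies above window $j-1$, and we arrange that its new value exceeds $\min J^q_j-1/\nu(q)$. We treat the sign $-$ symmetrically.

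Let $(\tau,+)$ reach $j$, and let $V\subseteq\mathbb Q$ be a nonempty open interval, possibly unbounded. For each $q_0\in V$, infinitely many $q\in V$ of the index just described satisfy $\min J^q_j\ge\max J^{q_0}_j$. Hence
$$\sup_{q\in V}\ \mathrm{hull}(u_q)(\tau,+)\ \ge\ \sup\bigcup_{q\in V}J^q_j.\tag{4}$$

Let $w$ be the concatenation of the $u_q$ along $\mathbb Q$, with inputs $P$ and $F$. The copies in any nonempty open interval have total weight $e$. So the past table just before $u_q$ is
$$e\cdot P\ \vee\ \bigvee_{q'<q}e\cdot\mathrm{hull}(u_{q'}).$$
We claim that this equals $P^{\rm st}_{J^q}$.

At a view in a fixed slot, the first term has the right value by (S3), and the other terms do not change it by (3). At a $+$ view in a moving slot $j$, the entry is at most $\sup\bigcup_{q'<q}J^{q'}_j$ by (S3) and (3). It is at least this number by (S4) and (4). The windows are dense in $I_j$, so this number is $\min J^q_j$. The $-$ views are symmetric, and the claim follows.

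The same computation over all of $\mathbb Q$ shows that the final past table is $P_I^{\rm en}$. Symmetrically, the future table just after $u_q$ is $F^{\rm en}_{J^q}$, and the initial future table is $F_I^{\rm st}$.

Every $u_q$ thus receives its original inputs, so $(P,w,F)$ is a run. Finally, $H\subseteq\mathrm{hull}(w)$ by (S5), (4) and the mirror image of (4). ∎

## 5. Derivations have small depth

Let $\mathcal D_0$ be the closure under concatenation of the summaries of runs with at most one position. It consists exactly of the summaries of finite runs.

Obtain $\mathcal D_{n+1}$ from $\mathcal D_n$ by adding all conclusions of $\Omega$, $\Omega^*$ and Sh with premises in $\mathcal D_n$, and then closing under concatenation. By soundness, every member of every $\mathcal D_n$ is realised.

For a run on $w$, let $e$ be the idempotent with the same support as $h(w)$. Each view $s$ defines a *curve* $s(t)$, namely the $s$-entry of $(e\cdot P(t),e\cdot F(t))$. By (2), rising views give nondecreasing curves and falling views give nonincreasing curves. Define
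$$D=\{(s,s'):\ \min_t s(t)<\max_t s'(t)\}.$$
The *rank* of the run is $|\operatorname{supp}h(w)|\,(\ell^2+1)+|D|$, which is less than $(k+1)(\ell^2+1)$.

A subrun with the same support has the same curves, restricted to its cuts. Hence a subrun never has larger rank, and it has equal rank only if it has the same support and the same $D$.

**Proposition 10.** *The summary of a run of rank $\rho$ belongs to $\mathcal D_{2\rho+2}$.*

*Proof.* We use induction on $\rho$. Call a subrun *full* if it has rank $\rho$ and at least two positions, and *small* otherwise. A subrun containing a full one is full. Small subruns have their summaries in $\mathcal D_{2\rho}$, by induction or by the definition of $\mathcal D_0$.

A cut $c>0$ is *left-full* if $[t,c]$ is full for every $t<c$. Define *right-full* symmetrically, and let $Z$ be the set of cuts that are left-full or right-full.

A left-full cut $c$ has no immediate predecessor, and every predicate in the support of $e$ occurs cofinally below it. Consequently
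$$h[t,c]=e\ \text{ for all }t<c,\qquad P(c)=\bigvee_{t<c}e\cdot P(t).\tag{5}$$

An unattained supremum of a nonempty subset of $Z$ is left-full, and symmetrically for infima. So $Z$ is closed under nonempty suprema and infima. A *block* is a subrun between consecutive members of $Z\cup\{0,\infty\}$. Every position lies in a block.

**Step 1: blocks.** Suppose that no cut in $(u,u']$ is left-full and no cut in $[u,u')$ is right-full. We claim that $[u,u']$ is a finite concatenation of small subruns.

Let $z$ be the supremum of the cuts $t\le u'$ for which $[u,t]$ is such a concatenation. If $z>u$, then $z$ is not left-full, so $[u,z]$ is also such a concatenation. If $z<u'$, then $z$ is not right-full, so we could extend beyond $z$. Hence $z=u'$, as claimed.

A *variant* of a block $[t,t']$ is a run on the same word with the same configurations, except possibly at $t$ if $t$ is right-full and at $t'$ if $t'$ is left-full. Every variant has its summary in $\mathcal D_{2\rho+1}$.

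To see this, use Lemma 8 to split off a final factor if $t'$ is left-full. Use its mirror image to split off a disjoint initial factor if $t$ is right-full. The premises used, and the remaining factor, are finite concatenations of small subruns by the claim.

This settles the case of finite $Z$. Assume from now on that $Z$ is infinite.

**Step 2: clusters.** If $t>\min Z$ then $[0,t]$ is full, and if $t<\max Z$ then $[t,\infty]$ is full. Fix a cut $t$ with both properties. Write $s\approx s'$ if both $(s,s')$ and $(s',s)$ are in $D$.

Suppose $s\approx s'$, with $s$ nondecreasing and $s'$ nonincreasing. Fullness of $[0,t]$ gives $s'(t)<s(t)$, while fullness of $[t,\infty]$ gives the opposite. So $\approx$ relates only nonconstant curves of the same direction.

On nonconstant curves it is reflexive and symmetric. It is also transitive: for rising curves, $s\approx s'\approx s''$ gives $s(0)<s'(t)<s''(\infty)$, and likewise with $s$ and $s''$ exchanged. Call its classes *clusters*.

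For a rising cluster $K$, let $\mathrm{rear}_K(u)$ and $\mathrm{front}_K(u)$ be the least and the greatest value of its curves at $u$. For a falling cluster, exchange least and greatest. Since full subruns have the same $D$,
$$[u,u']\text{ full}\ \Longrightarrow\ \mathrm{front}_K(u)\text{ strictly precedes }\mathrm{rear}_K(u')\text{ in the direction of }K.\tag{6}$$

Let $O_K$ be the open interval between $\mathrm{front}_K(0)$ and $\mathrm{rear}_K(\infty)$. It lies strictly between $\min s$ and $\max s$ for each $s\in K$. For $s\in K$ and any curve $s'\notin K$, the definition of $\approx$ gives
$$\max s'\le\min s\quad\text{or}\quad\max s\le\min s'.\tag{7}$$
So the intervals $O_K$ are disjoint and contain no value of a constant curve.

Define a scheme with one moving slot for each cluster, and one fixed slot for each number that is $0$, $1$ or the value of a constant curve. Order the slots as these intervals and numbers are ordered in $[0,1]$. Assign each view to the slot of its curve. In all placements below, the fixed windows are these numbers.

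**Step 3: changing inputs.** Let $(P^{\rm rear}(c),F^{\rm rear}(c))$ be the configuration whose entry at $s\in K$ is $\mathrm{rear}_K(c)$ and whose entry at a constant curve is its value. Define $P^{\rm front}(c)$ and $F^{\rm front}(c)$ likewise.

*If $c$ is left-full, then $P(c)=P^{\rm rear}(c)$. Moreover, replacing the input $F(c)$ of a subrun ending at $c$ by $F^{\rm rear}(c)$ changes no configuration before $c$.*

By (5), $P(c)=e\cdot P(c)$, and each past curve $s\in K$ converges to $s(c)$ as the cut increases to $c$. By (6), this limit is not beyond $\mathrm{rear}_K(c)$. It therefore equals $\mathrm{rear}_K(c)$, which proves the first assertion.

For the second, take $u<c$ and choose $u'$ with $u<u'<c$ and $h[u,u']=e$. Then
$$F(u)=\mathrm{fut}[u,u']\vee e\cdot F(u'),\qquad e\cdot F(u')=e\cdot\mathrm{hull}[u',c]\vee e\cdot F(c).$$
Curves whose weight $m$ has $m+e\ne m$ constantly agree with $\bot$. Hence $e\cdot F^{\rm rear}(c)=F^{\rm rear}(c)$, and the replacement changes the last term only at nonconstant curves.

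For such a curve $s\in K$, (6) shows that $s(u')$ strictly precedes both $s(c)$ and $\mathrm{rear}_K(c)$. So this entry comes from the hull term both before and after the replacement. Thus $F(u)$ is unchanged.

No position is immediately followed by the cut $c$, so the modified subrun is still a run.

Symmetrically, if $c$ is right-full, then $F(c)=F^{\rm front}(c)$. The input $P(c)$ of a subrun starting at $c$ may then be replaced by $P^{\rm front}(c)$.

**Step 4: the shuffle.** Let $c$ be the second member of $Z$ if there is one, and $\min Z$ otherwise. Define $d$ symmetrically from the other end. Then:

* $[0,c]$ and $[d,\infty]$ consist of at most two blocks each;
* $[c,d]$ is full and has weight $e$;
* for every block $[t,t']$ within $[c,d]$, both $[0,t]$ and $[t',\infty]$ are full.

For such a block, define a placement $B$ as follows.

* The window of $K$ starts at $\mathrm{front}_K(t)$ if $t$ is right-full, and at $\mathrm{rear}_K(t)$ otherwise.
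* It ends at $\mathrm{rear}_K(t')$ if $t'$ is left-full, and at $\mathrm{front}_K(t')$ otherwise.

The start is not beyond the end. This follows from (6) if $t$ is right-full or $t'$ is left-full, and from monotonicity otherwise. Applying (6) to $[0,t]$ and $[t',\infty]$ puts the window inside $O_K$. So $B$ is separated.

Both $t$ and $t'$ belong to $Z$. By Step 3, the block with inputs $P_B^{\rm st}$ and $F_B^{\rm en}$ is therefore a variant. Its summary
$$\big((P_B^{\rm st},F(t)),\ h[t,t'],\ (P(t'),F_B^{\rm en}),\ \mathrm{hull}[t,t']\big)$$
lies in $\mathcal D_{2\rho+1}$.

This summary satisfies (S1). If $t$ is right-full, then $F(t)=F_B^{\rm st}$ by Step 3. Otherwise $e\cdot F(t)\subseteq F^{\rm rear}(t)=F_B^{\rm st}$. The other inclusion is symmetric.

Choose the premises among these summaries. For each predicate in the support of $e$, take a block containing it. For each label $\tau$ occurring in $[c,d]$, take a block in which $(\tau,+)$ reaches the highest possible slot, and one in which $(\tau,-)$ reaches the lowest possible slot.

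Define the placement $I$ as follows.

* The window of $K$ starts at $\mathrm{rear}_K(c)$ if $c$ is left-full, and at $\mathrm{front}_K(c)$ otherwise.
* It ends at $\mathrm{front}_K(d)$ if $d$ is right-full, and at $\mathrm{rear}_K(d)$ otherwise.

By (6) and monotonicity, this window has positive length, lies in the closure of $O_K$, and contains the $K$-window of every block within $[c,d]$. In particular, (S2) holds.

Take $P=P(c)$, $F=F(d)$ and $H=\mathrm{hull}[c,d]$. We check the remaining conditions, omitting the symmetric halves.

*(S3).* If $c$ is left-full, then $P(c)=P_I^{\rm st}$ by Step 3. Otherwise $e\cdot P(c)\subseteq P^{\rm front}(c)=P_I^{\rm st}$. Equality holds at constant curves.

*(S4).* Let $s=(\mathit{side},\tau,m,+)$ lie in a moving slot $j$. Its curve is nonconstant on the full subrun $[c,d]$. By (2), $m=e$ and some $\tau$-position in $[c,d]$ has value greater than $\min s$. By (7), this value lies above window $j-1$ of that position's block. So $(\tau,+)$ reaches $j$ in that block, and hence in the chosen premise.

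*(S5).* Let $a$ be a $\tau$-position in $[c,d]$, in a block with placement $B$. Let $j$ be least with $v(a)\le\max B_j$. Then $(\tau,+)$ reaches $j$ in this block, so $j$ is at most the highest slot $j^*$ that it reaches in the premises. Thus $v(a)\le\max I_j\le\max I_{j^*}$. Taking the supremum over $a$ gives (S5).

Rule Sh now puts
$$\big((P(c),F_I^{\rm st}),\ e,\ (P_I^{\rm en},F(d)),\ \mathrm{hull}[c,d]\big)$$
in $\mathcal D_{2\rho+2}$.

If $c$ is not left-full, it is right-full, and $F_I^{\rm st}=F(c)$. If $c$ is left-full, Step 3 lets us replace the future input of $[0,c]$ by $F_I^{\rm st}$. In either case the prefix becomes a concatenation of at most two variants, leading from $X(0)$ to $(P(c),F_I^{\rm st})$.

Treat $[d,\infty]$ symmetrically. Concatenating the three summaries gives the summary of the original run. ∎

## 6. Proof of Theorem 2

**Upper bounds.** By Lemma 6, $\Phi$ is finitely satisfiable iff $\mathcal D_0$ contains an accepting summary. By soundness and Proposition 10, it is satisfiable iff $\mathcal D_{2(k+1)(\ell^2+1)}$ contains one.

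Every rule involves $\mathrm{poly}(\ell)$ reals, and its conditions can be checked from their order type and the weights. The same holds for runs with at most one position. So each $\mathcal D_n$ is invariant under increasing homeomorphisms. We represent a summary by its weight and order type, in space $\mathrm{poly}(\ell)$.

To test whether a summary is a conclusion of $\Omega$, $\Omega^*$ or Sh from $\mathcal D_n$, enumerate the order types of rule instances and test their premises recursively, reusing space.

Closure under concatenation is a reachability problem on represented summaries, in which a step appends one generator. A step is tested by enumerating the joint order types of the two factors. Savitch's algorithm solves this problem in space $\mathrm{poly}(\ell)$, plus the space for testing a generator.

Each level therefore adds $\mathrm{poly}(\ell)$ space, and there are $\mathrm{poly}(\ell)$ levels. Since $\ell$ is exponential, both problems are in ExpSpace.

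**Lower bounds.** We use the idea of [BKS], in a form that also covers infinite models.

Recall that ExpSpace equals alternating exponential time [CKS]. The Cook–Levin tableau of such a machine on a given input yields a formula
$$\exists p_1\forall p_2\exists p_3\cdots p_n\ \bigwedge_{j=1}^n C_j$$
that is true iff the machine accepts. Here $n$ is exponential, and a circuit constructible in polynomial time decides whether a literal "$p_i=b$" occurs in the clause $C_j$.

Using polynomially many unary predicates, give each element a depth in $\{0,\dots,2n\}$, a bit and a literal. Call $y$ a *descendant* of $x$ if $x<y$ and $x\sqsubset y$. A sentence of polynomial size states the following.

1. Some element has depth $0$.
2. Each element of depth $i<2n$ has a descendant of depth $i+1$. If $i<n$ and $p_{i+1}$ is universal, it has such a descendant with each bit.
3. Each element of depth $n+j$, with $j\ge1$, carries a literal of $C_j$. Further unary predicates hold the gate values of the circuit.
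4. An element of depth greater than $n$ carrying "$p_i=b$" is not a descendant of any element of depth $i$ with bit $1-b$.

If the formula is true, take a winning strategy tree and extend each leaf by a path listing a true literal of each clause. The left-to-right and right-to-left preorder traversals of this tree intersect in its descendant relation. This gives a finite model.

Conversely, in any model, following the witnesses for (2) defines a strategy. The descendant relation is transitive, so (3) and (4) show that every resulting assignment satisfies all clauses. ∎

## 7. Proof of Theorem 1

Hardness follows from Theorem 2, since FO² can say that a preorder is antisymmetric.

For the upper bound, take a countable structure. By compatibility, $\bigcap_i\precsim_i$ is a total preorder. Refine it to a linear order $\sqsubset$. Mark the original elements as *ordinary*. For each $i$ and each class of $\precsim_i$, insert a new element marked $U_i$ at the cut just after that class. Order markers in the same cut by $i$, and extend $<$ arbitrarily.

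For ordinary $a,b$ we then have
$$a\prec_i b\iff\#_{U_i}(a,b)\ge1,\qquad S_i(a,b)\iff\#_{U_i}(a,b)\ge1\ \wedge\ \neg\big(\#_{U_i}(a,b)\ge2\big).$$

Translate the given sentence by these equivalences and relativise it to ordinary elements. Add that ordinary elements exist and carry no $U_i$. Also add, using a counting atom, that an ordinary element lies between any two $U_i$-markers.

Conversely, in any model of the translation, the first equivalence defines compatible total preorders on the ordinary elements. Two $U_i$-markers lie between $a$ and $b$ exactly when some class lies strictly between their classes. So the second equivalence defines the true successor.

The translation takes polynomial time, and both directions preserve finiteness. Apply Theorem 2. ∎

The *partial* successors of [SZ] are covered too. Drop the last axiom and double the marker wherever a successor link is absent.

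## 8. Proof of Theorem 3

For hardness, use the sentence of Section 6 with $d(x)+1\le d(y)$ in place of $x\sqsubset y$. Relativise it to a fresh unary predicate, so that a finite model can be padded to an ω-word.

**Translation.** Given a data ω-word, define time by listing, for $j=0,1,\dots$, the positions with datum $j$ in increasing order, followed by a new marker satisfying $U$. Interleave the markers into $<$ so that it still has type ω. Call this structure *canonical*.

For $n\ge1$, the atom $d(x)+n\le d(y)$ becomes $\#_U(x,y)\ge n$. The atom $d(x)\le d(y)$ becomes $\neg(\#_U(y,x)\ge1)$. Relativise to non-markers, and add that every element has a $<$-greater non-marker. Let $\Phi$ be the normal form of the result, with $U$ as a counted predicate.

If the original sentence is satisfiable, then $\Phi$ has a canonical model. Conversely, suppose $\Phi$ has a model in which $<$ has type ω and each element is preceded in time by finitely many markers. Counting those markers defines $d$ and gives a model of the original sentence.

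Call a word *proper* if, for every $z<1$, only finitely many positions have value at most $z$. If $<$ has type ω, then in Lemma 6 we can choose values tending to $1$ and obtain a proper run. Conversely, an infinite proper run yields a value order of type ω.

**A rule for proper runs.** Let $\mu(H)$ be the least $-$ entry of $H$. Rule Ω′ is rule Ω with three more conditions:

1. $\mu(H)<1$.
2. Every entry of $\xi$ in $[\mu(H),1)$ is smaller than the corresponding entry of $\xi'$.
3. $G$ agrees with $H$ on $-$ entries. The entry $G(\tau,+)$ is $1$ if $H(\tau,+)>0$, and $0$ otherwise.

Suppose the premise is exactly the summary of a proper run. In the proof of Lemma 7 we then have $g(z)>z$ on $[\mu(H),1)$, so $g^n(\mu(H))\to1$. The constructed run is infinite and proper, and the conclusion is exactly its summary.

Lemma 8 holds for proper runs with Ω′ in place of Ω. In its proof, start so late that every label in $[t_0,d]$ occurs cofinally below the cut $d$. Infima of nonempty sets of values are attained, and cofinally occurring labels have supremum $1$. This gives conditions 1 and 3.

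For condition 2, let $z_{ij}$ be a coordinate of $\xi_{ij}$ that lies in $[\mu(\mathrm{hull}[t_i,t_j]),1)$ for one pair $i<j$, and hence for all pairs. Properness gives $z_{n,n+1}\to1$, so this sequence increases somewhere. Homogeneity on triples then gives $z_{ij}<z_{jl}$ for all $i<j<l$.

**Algorithm.** Start with $\mathcal D_0$ and add the conclusions of Ω′ from those members of $\mathcal D_0$ whose $U$-count is zero. Let $\mathcal E$ be the closure under concatenation. Accept iff some accepting summary is the concatenation of a member of $\mathcal E$ with a conclusion of Ω′ from a member of $\mathcal E$. As in Section 6, this takes exponential space.

Every member of $\mathcal E$ is the summary of a proper run with finitely many markers. So acceptance yields an infinite proper run in which each position is preceded by finitely many markers. This gives a data ω-word satisfying the original sentence.

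Conversely, take the proper run of a canonical model. Every subrun ending before $\infty$ is a finite concatenation of single positions and marker-free factors of type ω. By Lemma 8 for Ω′, its summary lies in $\mathcal E$. One more application of that lemma, at the cut $\infty$, shows that the algorithm accepts. ∎
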